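# Fully Dynamic Bin Packing with Optimal Worst-Case Migration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time algorithm for bin packing under insertions and deletions with asymptotic competitive ratio $1+\varepsilon$ and migration factor $O(1/\varepsilon)$. The migration bound holds for every single update, and it matches the known lower bound $\Omega(1/\varepsilon)$. The best previous non-amortized bounds were $O(\varepsilon^{-3}\log(1/\varepsilon))$ for insertions only and $O(\varepsilon^{-4}\log(1/\varepsilon))$ with deletions. We also reduce the additive term in the number of bins from $O(\varepsilon^{-1}\log(1/\varepsilon))$ to $O(\varepsilon^{-\eta})$, for any fixed $\eta>0$. With one more logarithmic factor in the migration, the additive term becomes $O(\log^3(1/\varepsilon))$.

## 1. Introduction

Each item $x$ has a rational size $s(x)\in(0,1]$, and $s(X)$ is the total size of a set $X$. A *packing* assigns items to labelled bins so that every bin has load at most $1$. We write $\mathrm{OPT}(X)$ for the least number of nonempty bins in a packing of $X$.

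In *fully dynamic bin packing* the item set is initially empty, and each *update* inserts or deletes one item. After every update, the algorithm must output a packing of the current set. The *migration* of an update is the total size of the items that are present both before and after it and whose bin changes. Following Sanders, Sivadasan and Skutella [SSS], an algorithm has *migration factor* $\beta$ if every update of an item $x$ has migration at most $\beta s(x)$. Unused migration cannot be saved for later updates.

### Previous results

The following algorithms maintain $(1+\varepsilon)\mathrm{OPT}$ bins plus an additive term that depends only on $\varepsilon$.

| Source | Deletions | Migration factor | Additive term |
|---|---|---|---|
| Jansen–Klein [JK] | no | $O(\varepsilon^{-4})$ | $O(\varepsilon^{-2})$ |
| Berndt–Jansen–Klein [BJK] | no | $O(\varepsilon^{-3}\log\frac1\varepsilon)$ | $O(\varepsilon^{-1}\log\frac1\varepsilon)$ |
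| Berndt–Jansen–Klein [BJK] | yes | $O(\varepsilon^{-4}\log\frac1\varepsilon)$ | $O(\varepsilon^{-1}\log\frac1\varepsilon)$ |
| Feldkord et al. [F+] | yes | $O(\varepsilon^{-1})$, amortized only | $O(\varepsilon^{-2})$ |
| **This paper** | yes | $O(\varepsilon^{-1})$ | $O(\varepsilon^{-\eta})$, any fixed $\eta>0$ |
| **This paper** | yes | $O(\varepsilon^{-1}\log\frac1\varepsilon)$ | $O(\log^3\frac1\varepsilon)$ |

The first such scheme, due to Epstein and Levin [EL], handles insertions and has a migration factor exponential in $1/\varepsilon$. The amortized algorithm of [F+] periodically repacks the whole instance, so it gives no bound on the migration factor as defined above. To our knowledge, the bounds of [BJK] are the best previous non-amortized bounds.

On the negative side, [BJK, Theorem 1] shows that an algorithm with migration factor $\beta$ has asymptotic competitive ratio at least
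$$1+\frac{1}{6\lceil\beta\rceil+5},$$
even with insertions only and unlimited running time. Thus ratio $1+\varepsilon$ requires $\beta=\Omega(1/\varepsilon)$.

### The new result

**Theorem 1.** *There is an absolute constant $C$ with the following property. For every $\varepsilon\in(0,1/2]$ and every integer $r\ge1$, there is a deterministic algorithm for fully dynamic bin packing that has migration factor at most $Cr/\varepsilon$ and always packs the current set $I$ into at most*
$$(1+\varepsilon)\,\mathrm{OPT}(I)+C\,r\,\varepsilon^{-1/r}\log^2(1/\varepsilon)$$
*bins. The time per update is polynomial in $r$, $1/\varepsilon$ and the length of the input received so far.*

The choices $r=\lceil2/\eta\rceil$ and $r=\lceil\log(1/\varepsilon)\rceil$ give the last two rows of the table. Together with the lower bound of [BJK], this determines the optimal migration factor.

**Corollary 2.** *As $\varepsilon\to0$, the migration factor needed for asymptotic competitive ratio $1+\varepsilon$ is $\Theta(1/\varepsilon)$. This holds with or without deletions, and with or without a polynomial-time requirement.*

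### Method and credit

The proof has three parts.

1. We transform any packing of large items into any other, using few spare bins and moving each item only $O(r)$ times (Section 3).
2. We periodically compute a near-optimal packing of the large items and spread the transformation to it over the subsequent updates (Section 4).
3. We give a black-box reduction from arbitrary items to large items. It turns migration factor $\beta$ into $O(\beta+1/\varepsilon)$ (Section 5).

Parts 1 and 3 are the main new ingredients, and they build on known ideas. Part 1 combines iterated rounding in the style of Beck and Fiala [BF] with grouping in the style of Karmarkar and Karp [KK]. The connection between prefix discrepancy and bin packing is due to Eisenbrand, Pálvölgyi and Rothvoß [EPR]. Reachability between packings has been studied in [KKMN]. Part 2 de-amortizes the periodic repacking of [F+] by the usual method of incremental rebuilding. In Part 3, keeping small items sorted in runs of about $1/\varepsilon$ bins is an idea of [BJK], and our balance condition is modelled on divisor methods of apportionment [BY].

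## 2. Preliminaries

Logarithms have base 2. Throughout, $L\ge14$ is an integer and $\delta=2^{-L}$. At the end we choose $\delta=\Theta(\varepsilon)$.

An item has *class* $i\ge0$ if its size lies in $(2^{-i-1},2^{-i}]$. It is *large* if its size exceeds $\delta$, that is, if $i<L$. Otherwise it is *small*.

We order the items strictly: $x\succ y$ if $s(x)>s(y)$, or if the sizes are equal and $x$ arrived earlier. A *prefix* of a set consists of its first few items in decreasing order. An item that is deleted and inserted again counts as a new item. For a packing $P$, the bin of $x$ is $P(x)$, and $|P|$ is the number of nonempty bins.

We use two elementary facts. First, $s(X)\le\mathrm{OPT}(X)$. Second, Next Fit packs items of total size $U$ online into at most $2U+1$ bins. Apart from polynomial-time linear programming, the only external result needed for Theorem 1 is the following.

**Theorem (Karmarkar–Karp [KK]).** *A deterministic polynomial-time algorithm packs any set $X$ into $\mathrm{OPT}(X)+O(\log^2(\mathrm{OPT}(X)+2))$ bins.*

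The resulting packing $Q$ satisfies
$$|Q|\le(1+\delta)\mathrm{OPT}(X)+K,\qquad K=O(L^2).\tag{1}$$
Indeed, if $\mathrm{OPT}(X)\le\delta^{-2}$, the error is $O(L^2)$. Otherwise it is at most $\sqrt{\mathrm{OPT}(X)}+O(1)\le\delta\,\mathrm{OPT}(X)+O(1)$.

## 3. Transforming one packing into another

In this section $X$ is a set of large items, and $P,Q:X\to J$ are packings into the same set $J$ of bins. Some bins may be empty.

A *shift* consists of a *discarded set* $D\subseteq X$ and an injection $\varphi:X\setminus D\to X$ with $\varphi(x)\succeq x$ for all $x\notin D$. Then $Q\circ\varphi$ is a packing of $X\setminus D$, because $x$ takes the place that $Q$ provides for the item $\varphi(x)$, which is at least as large.

A shift *respects* a partition of $J$ if $P(x)$ and $Q(\varphi(x))$ lie in the same part for every $x\notin D$.

**Lemma 3 (halving).** *Let $|J|=2^h$ with $h\ge1$. In polynomial time one can find a partition of $J$ into two equal parts, a shift respecting it, and a packing of the discarded set into $32Lh$ bins.*

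*Proof.* For $\chi\in[-1,1]^J$ and $Y\subseteq X$, put
$$\Delta_\chi(Y)=\sum_{x\in Y}\bigl(\chi_{P(x)}-\chi_{Q(x)}\bigr).$$
We first find $\chi\in\{-1,1\}^J$ with $\sum_b\chi_b=0$ such that
$$|\Delta_\chi(Y)|\le 2^{i+5}h\quad\text{for every $i$ and every prefix $Y$ of the class-$i$ items of $X$.}\tag{2}$$

Start with $\chi=0$. Let $F=\{b:|\chi_b|<1\}$ and $f=|F|$. While $f\ge2$, perform the following round.

Call $x$ *live* if $P(x)\in F$ or $Q(x)\in F$. The live items have total size at most $2f$. For each $i$, list the live items of class $i$ in decreasing order. Cut the list into consecutive *groups* of exactly $2^{i+3}$ items, leaving a shorter remainder. Every group has total size greater than $4$, so there are fewer than $f/2$ groups.

Consider the polytope of all $\chi'\in[-1,1]^J$ that agree with $\chi$ outside $F$ and satisfy
$$\sum_b\chi'_b=0,\qquad \Delta_{\chi'}(G)=\Delta_\chi(G)\quad\text{for every group }G.$$
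It contains $\chi$. There are at most $\lceil f/2\rceil$ displayed equations, so a vertex has at most $\lceil f/2\rceil$ coordinates in $(-1,1)$. Replace $\chi$ by a vertex. This ends the round.

After at most $h$ rounds we have $f\le1$. The case $f=1$ is impossible: the other $2^h-1$ coordinates would sum to an odd integer, whereas all coordinates sum to zero. Hence $\chi\in\{-1,1\}^J$.

Fix a prefix $Y$ of class $i$ and one round. Items that are not live, and groups contained in $Y$, contribute nothing to the change of $\Delta_\chi(Y)$. There are fewer than $2^{i+3}$ other items in $Y$, and the term of each changes by at most $4$. Summing over the rounds proves (2).

The signs of $\chi$ split $J$ into two equal parts. Fix one part $J'$ and a class $i$. Let $x_1\succ x_2\succ\cdots$ be the class-$i$ items that $P$ puts in $J'$. Let $y_1\succ y_2\succ\cdots$ be those that $Q$ puts in $J'$. For a prefix $Y$ of class $i$, the numbers of $x$'s and of $y$'s in $Y$ differ by
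$$|\Delta_\chi(Y)|/2\le d:=16h\,2^i.$$
For $k>d$, apply this to the prefix ending at $x_k$. It shows that $y_{k-d}$ exists and $y_{k-d}\succeq x_k$. Set $\varphi(x_k)=y_{k-d}$ for $k>d$, and discard the items $x_k$ with $k\le d$. Any $2^i$ items of class $i$ fit into one bin, so these discarded items fit into $16h$ bins.

Do this for both parts and all $L$ classes. The lists of $y$'s are disjoint, so $\varphi$ is injective, and it respects the partition by construction.

Finally, the coefficients in the linear programs are integers of absolute value at most $\max\{1,|X|\}$. Each round therefore multiplies the common denominator of $\chi$ by an integer of polynomial length, and the running time is polynomial. ∎

**Lemma 4 (splitting).** *Let $|J|=2^h$ and let $g$ be an integer with $0\le g\le h$. In polynomial time one can find a partition of $J$ into parts of $2^g$ bins, a shift respecting it, and a packing of the discarded set into $32L(g+2)2^{h-g}$ bins.*

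*Proof.* Start with the trivial partition and the identity shift. Suppose that $(D,\varphi)$ respects the current partition. For each part $J'$, both $P$ and $Q\circ\varphi$ pack the set
$$X_{J'}=\{x\in X\setminus D:P(x)\in J'\}$$
into $J'$. Apply Lemma 3 to these two packings in every part, and let $\psi$ be the union of the resulting injections. Add the newly discarded items to $D$. Then $\varphi\circ\psi$ is a shift that respects the refined partition.

Repeat until the parts have $2^g$ bins. For each $j=g+1,\dots,h$ we halve $2^{h-j}$ parts of $2^j$ bins. The discarded items therefore fit into
$$\sum_{j=g+1}^h2^{h-j}\cdot32Lj\le32L\,2^h\sum_{j>g}j2^{-j}=32L(g+2)2^{h-g}$$
bins. ∎

A *plan* from $P$ to $Q$ is a sequence of single-item moves that turns $P$ into $Q$ and in which every intermediate assignment is a packing. Bins outside $P(X)\cup Q(X)$ that the plan uses are its *spare bins*.

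**Theorem 5 (reconfiguration).** *Let $|J|=2^h$, and let $h=h_0\ge h_1\ge\dots\ge h_k=0$ be integers. There is a plan from $P$ to $Q$ that moves each item at most $k+1$ times and uses at most*
$$\sum_{j=1}^k32L\,(h_j+2)\,2^{h_{j-1}-h_j}\tag{3}$$
*spare bins. It can be computed in time polynomial in $k$, $|J|$ and the encoding length of $X$.*

*Proof.* We use induction on $k$. If $k=0$, there is only one bin and $P=Q$. Otherwise apply Lemma 4 with $g=h_1$ to obtain a partition and a shift $(D,\varphi)$. The plan has three stages.

1. Move the items of $D$ into spare bins. Their number is bounded by the first term of (3).
2. For each part $J'$ in turn, transform $P$ into $Q\circ\varphi$ on $X_{J'}$, using the induction hypothesis with $h_1,\dots,h_k$.
3. Go through all items $x\in X$ in increasing order, and move $x$ to $Q(x)$.

While a part $J'$ is treated in Stage 2, its bins contain only items of $X_{J'}$, so the recursive plan is feasible. That plan leaves its spare bins empty, so all parts can use the same ones. Their number is bounded by the remaining terms of (3). All other bins used by the recursive plan belong to $P(X)\cup Q(X)$.

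To see that Stage 3 is feasible, consider a bin $b\in J$ just after $x$ has been treated. It contains two kinds of items:

- items $y\preceq x$ with $Q(y)=b$;
- items $y\succ x$ with $y\notin D$ and $Q(\varphi(y))=b$.

Map an item of the first kind to itself, and an item of the second kind to $\varphi(y)$. Images of the second kind satisfy $\varphi(y)\succeq y\succ x$, so they differ from those of the first kind. This gives an injection from the contents of $b$ into $Q^{-1}(b)$ that does not decrease sizes. Hence $b$ has load at most $1$. Spare bins only lose items in this stage.

An item of $D$ moves at most $2\le k+1$ times. Every other item moves at most $k$ times in Stage 2 and once in Stage 3. There are at most $(k+1)|J|$ recursive calls, which gives the time bound. ∎

**Corollary 6.** *Let $r\ge1$ be an integer and let $N=|P(X)\cup Q(X)|$. In polynomial time one can compute a plan from $P$ to $Q$ that moves each item at most $2r+2$ times and uses at most $2\delta N+A$ spare bins, where*
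$$A=O(rL^2\delta^{-1/r})$$
*depends only on $r$ and $L$.*

*Proof.* We may assume $N\ge1$. Add empty bins to $P(X)\cup Q(X)$ to obtain a set $J$ with $N\le|J|=2^h<2N$. Apply Theorem 5 with $k=2r+1$ and
$$h_1=\min\{h,2L\},\qquad h_{j+1}=\max\{0,\;h_j-\lceil L/r\rceil\}\quad(1\le j\le2r).$$
Then $h_k=0$.

Since $L\ge14$, we have $32L(2L+2)\le2^L$. If $h>2L$, the first term of (3) is therefore at most $2^L2^{h-2L}\le2\delta N$. If $h\le2L$, it is at most $32L(2L+2)$. Each of the other $2r$ terms is at most $64L(2L+2)2^{L/r}$. ∎

## 4. The algorithm for large items

**Proposition 7.** *For every integer $r\ge1$ there is a deterministic polynomial-time fully dynamic algorithm for large items that has migration factor $(2r+3)/\delta$ and uses at most*
$$(1+16\delta)\mathrm{OPT}+O(rL^2\delta^{-1/r})$$
*bins.*

*Proof.* Put $\kappa=2r+2$. The algorithm works in epochs.

**Start of an epoch.** Let $X$ be the current set and $P$ its current packing. Put $V=s(X)$ and $\omega=\mathrm{OPT}(X)$. Compute a packing $Q$ satisfying (1). Label its bins so that $P$ and $Q$ together use $N=\max\{|P|,|Q|\}$ bins. Compute the plan of Corollary 6. Its moves have total size at most $\kappa V$.

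**An update of size $\sigma$.** Items inserted during the epoch are packed by Next Fit into separate *arrival bins*, which are used by neither $P$, $Q$ nor the plan. A deleted item is kept as a dummy until the epoch ends, so the plan remains valid. Dummies are omitted from the output packing.

After recording the update, execute the next moves of the plan until their total size reaches $\kappa\sigma/\delta$ or the plan is finished.

**End of an epoch.** Let $U$ be the total size of the updates so far in the epoch. The epoch ends after the first update for which $U\ge\delta V$. The plan is then finished, since otherwise the executed moves alone would have total size at least $\kappa U/\delta\ge\kappa V$. Remove the dummies and start the next epoch.

**Migration.** Since $\sigma>\delta$, an update has migration at most $\kappa\sigma/\delta+1\le(\kappa+1)\sigma/\delta$.

**Number of bins.** Throughout the epoch, $U\le\delta V+1\le\delta\omega+1$. So there are at most $2\delta\omega+3$ arrival bins.

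Let $\omega'$ be the optimum of the current set at some time in the epoch. The items deleted from $X$ fit into $2U+1$ bins, so $\omega\le\omega'+2\delta\omega+3$. Hence
$$\omega\le(1+3\delta)\omega'+4.\tag{4}$$

At the end of the epoch, only the bins of $Q$ and the arrival bins can be nonempty. By (1) and (4), their number is at most
$$(1+3\delta)\omega+K+3\le(1+7\delta)\omega'+K+8.$$
This bound does not depend on the packing with which the epoch began. The first epoch begins with the empty packing. Consequently, every epoch satisfies
$$N\le(1+7\delta)\omega+K+8.$$
At any time in the epoch, the number of nonempty bins is therefore at most
$$
\begin{aligned}
(1+2\delta)N+A+2\delta\omega+3
&\le(1+12\delta)\omega+A+2K+19\\
&\le(1+16\delta)\omega'+A+2K+24.
\end{aligned}
$$
Since $A+2K+24=O(rL^2\delta^{-1/r})$, the proposition follows. ∎

## 5. Adding small items

An update of a tiny item cannot pay for moving a much larger one, so small items need a different method. We split them into a prefix, which fills the gaps left by the large items, and a remainder, which gets bins of its own.

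A large update may move the boundary between these two sets a long way. It is therefore important that changes at this boundary cost only a constant factor in migration. The next two lemmas provide this.

### 5.1 Small items in their own bins

**Lemma 8.** *A set $R$ of small items can be maintained in at most $(1+6\delta)s(R)+6$ bins, in polynomial time per operation, under the following operations:*

- *(a) inserting or deleting an arbitrary item $x$, with migration at most $9s(x)/\delta$;*
- *(b) inserting an item that is $\succ$ all items of $R$, or deleting the $\succ$-largest item of $R$, with no migration.*

*Proof.* Put $T=1/\delta$ and $w=1-\delta$. List $R$ in decreasing order, and divide the list into nonempty consecutive *runs*. A run is *light* if its total size is less than $T$, and *heavy* otherwise. It is *interior* if it is neither the first nor the last run. We maintain two invariants.

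- **(I1)** Every run has total size at most $3T$.
- **(I2)** No two consecutive interior runs are both light.

**The packing.** Each run has a rational *origin* $a$. The *position* $p(y)$ of an item $y$ is $a$ plus the total size of the items before $y$ in its run. Each run has its own bins, indexed by integers and allocated when needed. Item $y$ goes into the bin with index $\lfloor p(y)/w\rfloor$. Every bin then has load at most $w+\delta=1$.

A run of total size $v$ uses at most $v/w+2$ bins. There are at most $\delta s(R)$ heavy runs, so by (I2) there are at most $2\delta s(R)+3$ runs. The number of bins is thus at most
$$s(R)/w+4\delta s(R)+6\le(1+6\delta)s(R)+6.$$

We use three basic steps.

*End steps.* An item can be added or removed at either end of a run without changing any other position. At the front, we adjust the origin to achieve this.

*Splitting.* Suppose that a run has total size in $(3T,3T+\delta]$. Choose a multiple $z$ of $w$ in $[a+T,a+T+1)$, and separate the items with position less than $z$ from the others. The first piece has total size in $[T,T+2]$. Hence both pieces are heavy and satisfy (I1). They share no bin, so they become two runs with unchanged positions and no migration.

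*Shifting.* Suppose that an item $x$ of size $\sigma$ is inserted into or deleted from a run, with the origin fixed. The later items of the run shift by $\sigma$, and each has size at most $\sigma$. Such an item changes bin only if the smaller of its two positions lies in $[z-\sigma,z)$ for some multiple $z$ of $w$. For a fixed $z$, these items have total size at most $2\sigma$. There are at most $(3T+\delta)/w+1\le4T$ relevant values of $z$. The migration is therefore at most $8T\sigma$.

We now implement the operations. Empty runs are always discarded, and an insertion into $R=\emptyset$ creates a run with origin $0$.

**Operation (b).** Use an end step on the first run, and split it if its size exceeds $3T$. Both invariants are preserved.

**Insertion in (a).** Insert $x$ into a run at its place in the order, by shifting. Split the run if its size exceeds $3T$. Both invariants are preserved.

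**Deletion in (a).** Delete $x$ from its run $\rho$ by shifting, and put $\sigma=s(x)$.

If $\rho$ was light, the invariants still hold. This is true even if $\rho$ disappears, because each neighbour of a light interior run is heavy or not interior.

Suppose that $\rho$ was heavy. It is still nonempty. While $\rho$ is light and has a successor, move the first item of the successor to the end of $\rho$, using end steps. Initially $\rho$ falls short of $T$ by at most $\sigma$, and each moved item has size at most $\sigma$. So the moved items have total size at most $2\sigma$. Afterwards $\rho$ is heavy or last.

Now (I2) can fail only for the next two runs $\rho'$ and $\rho''$. Suppose that it does. The run $\rho''$ is unchanged, so $\rho'$ was heavy before the deletion. It now falls short of $T$ by at most $2\sigma$. Move items from the front of $\rho''$ to the end of $\rho'$ until $\rho'$ is heavy or $\rho''$ is empty. These items have total size at most $3\sigma$. Since $\rho''$ was light and interior, the run after it is heavy or last. Hence (I2) holds again.

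A run that received items has total size at most $T+\delta$, so (I1) holds as well. The total migration is at most $(8T+5)\sigma\le9\sigma/\delta$. ∎

### 5.2 Distributing one class proportionally

Let $c=(c_b)$ be nonnegative weights on bins, only finitely many of them positive. Call $b$ a *host* if $c_b>0$. Consider items with sizes in $(u/2,u]$.

An assignment of a set $Y$ of such items to the hosts, with loads $\ell_b$, is *$c$-balanced at level $\lambda\ge0$* if
$$\lambda c_b\le\ell_b\le\lambda c_b+u\qquad\text{for every host }b.\tag{5}$$
If there are no hosts, we require $Y=\emptyset$ and $\lambda=0$. Bin capacities play no role in this definition.

**Lemma 9.** *Suppose that a $c$-balanced assignment of $Y$ at level $\lambda$ is given. Let $c'$ be weights that differ from $c$ in $k$ bins. Let $Y'$ be a set of items with sizes in $(u/2,u]$, with $Y'=\emptyset$ if $c'=0$. In polynomial time one can compute a $c'$-balanced assignment of $Y'$ in which the items of $Y\cap Y'$ that change bin have total size at most*
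$$\lambda\|c-c'\|_1+ku+3s(Y\setminus Y').$$

*Proof.* The case $c'=0$ is trivial. Otherwise we proceed in four steps. We write $\ell_b$ for the current load, and "host" now refers to $c'$.

*Step 1.* Remove the items of $Y\setminus Y'$. Let $z_b$ be the total size removed from bin $b$.

*Step 2.* From each bin with $c'_b<c_b$, move items into a pool. Take all its items if $c'_b=0$. Otherwise take them one at a time until $\ell_b\le\lambda c'_b+u$. By (5), the total size taken from $b$ is at most
$$\lambda(c_b-c'_b)+u.\tag{6}$$

Every host now satisfies $\ell_b\le\lambda c'_b+u$. A host that gave an item to the pool also satisfies $\ell_b\ge\lambda c'_b$. Every other host satisfies $\ell_b\ge\lambda c_b-z_b$. So, writing $t^+=\max\{t,0\}$, each host has *deficit*
$$d_b:=(\lambda c'_b-\ell_b)^+\le\lambda(c'_b-c_b)^++z_b.\tag{7}$$

*Step 3.* Define, over the hosts and for the current loads,
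$$\mu=\max_b\frac{\ell_b-u}{c'_b},\qquad\nu=\min_b\frac{\ell_b}{c'_b}.$$
Initially $\mu\le\lambda$. While $\mu>\nu$, move any item from a host $a$ attaining $\mu$ to a host $b$ attaining $\nu$. This is possible, since $\mu>\nu\ge0$ implies that $a$ is nonempty and $a\ne b$.

In terms of the values $\mu,\nu$ before the move, the new loads satisfy
$$\ell_a/c'_a\ge\mu,\qquad(\ell_b-u)/c'_b\le\nu.$$
Hence $\mu$ never increases and $\nu$ never decreases. The same inequalities show that, while $\mu>\nu$, a former donor cannot receive and a former receiver cannot donate. Thus each item moves at most once, and the loop terminates.

A receiver $b$ has $\ell_b=\nu c'_b<\lambda c'_b$ just before each receipt. So $d_b>0$, and $b$ receives total size at most $d_b+u$. By (7), either $c'_b>c_b$ or $z_b>0$. In the latter case $u\le2z_b$. The total size moved in Step 3 is therefore at most
$$\sum_{b:\,c'_b>c_b}\bigl(\lambda(c'_b-c_b)+u\bigr)+3\sum_bz_b.\tag{8}$$

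*Step 4.* Insert the pooled items and the items of $Y'\setminus Y$ one at a time, each into a host attaining the current $\nu$. This preserves $\mu\le\nu$. The final assignment is therefore balanced at level $\nu$.

Adding (6), over the bins with $c'_b<c_b$, to (8) gives the claimed bound. ∎

We apply this to all small classes at once. Let $H$ be a set of small items with $s(H)\le W:=\sum_bc_b$. Suppose that each class $i\ge L$ of $H$ has a $c$-balanced assignment, with $u=2^{-i}$ and level $\lambda_i$. Summing the left inequality in (5) over hosts and classes gives $\sum_i\lambda_i\le1$. Also $\sum_{i\ge L}2^{-i}=2\delta$. This has two consequences.

- **(B1)** Each host $b$ receives items of $H$ of total size at most $c_b+2\delta$.
- **(B2)** Suppose that $(c,H)$ is replaced by $(c',H')$, where $s(H')\le\sum_bc'_b$ and $k$ weights change. Applying Lemma 9 to each class moves items of $H\cap H'$ of total size at most
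$$\|c-c'\|_1+2\delta k+3s(H\setminus H').$$

### 5.3 The reduction

**Theorem 10.** *Let $\mathcal A$ be a fully dynamic algorithm for large items with migration factor $\beta$ that uses at most $(1+\alpha)\mathrm{OPT}+a$ bins, where $\alpha,a\ge0$. Then there is a fully dynamic algorithm for arbitrary items with migration factor $\max\{23\beta,\,9/\delta\}+11$ that uses at most*
$$(1+2\alpha+6\delta)\mathrm{OPT}+2a+8$$
*bins. The reduction is deterministic and takes polynomial time per update.*

*Proof.* Let $I$ be the current set and $X$ its large items. Pack $X$ with $\mathcal A$, and let $t_b$ be the total size of the large items in bin $b$. Define
$$c_b=\max\bigl\{0,\ \min\{t_b,\ 1-t_b-2\delta\}\bigr\},\qquad W=\sum_bc_b.$$
The weight $c_b$ is a $1$-Lipschitz function of $t_b$ and vanishes at $t_b=0$. In particular, opening or closing a nearly empty bin changes its weight only slightly.

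Let $H$ be the longest prefix of the small items with $s(H)\le W$, and let $R$ be the set of the other small items. Keep each class of $H$ in a $c$-balanced assignment. Keep $R$ in the structure of Lemma 8, using a supply of bins disjoint from that of $\mathcal A$.

By (B1), a host has total load at most $t_b+c_b+2\delta\le1$. So this is a packing of $I$.

**Number of bins.** Let $n$ be the number of bins containing large items. If $R=\emptyset$, only these bins are used, and the bound follows from $\mathrm{OPT}(X)\le\mathrm{OPT}(I)$.

Suppose that $R\ne\emptyset$. Then $W\le s(H)+\delta$. Let $q$ be the number of bins with $0<t_b\le1/2$. Merging their large items in pairs of bins shows that $\mathrm{OPT}(X)\le n-\lfloor q/2\rfloor$. Hence
$$q\le2(n-\mathrm{OPT}(X))+1\le2\alpha\,\mathrm{OPT}(I)+2a+1.$$
Each of the other $n-q$ bins satisfies $t_b+c_b\ge1-2\delta$. Therefore
$$n-q\le\frac{s(X)+W}{1-2\delta}\le(1+6\delta)\bigl(s(X)+s(H)\bigr)+1.$$
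The set $R$ uses at most $(1+6\delta)s(R)+6$ bins. Adding these three bounds and using $s(I)\le\mathrm{OPT}(I)$ proves the bound on the number of bins.

**Handling an update.** Let $x$ be the updated item and $\sigma=s(x)$. If $x$ is large, pass the update to $\mathcal A$. In either case compute the new $c',W',H',R'$, and update the balanced assignments using (B2).

For a small item $y$, let $e(y)$ be the total size of the small items $\succeq y$. Then $y\in H$ if and only if $e(y)\le W$. The intervals $(e(y)-s(y),e(y)]$ are pairwise disjoint.

Call an item other than $x$ *crossing* if it passes from $H$ to $R'$ or from $R$ to $H'$. Crossing items that leave $R$ form a prefix of $R\setminus\{x\}$. Crossing items that enter $R$ are $\succ$ all its items. We can therefore update the structure for $R$ as follows.

1. If $x\in R$, delete it by operation (a) of Lemma 8.
2. Use operation (b) to remove the leaving crossing items in decreasing order, and to add the entering ones in increasing order.
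3. If $x\in R'$, insert it by operation (a).

**Migration when $x$ is small.** Here $c'=c$, and no large item moves. Compute $e$ in the instance without $x$. An item $y$ crosses only if $y\prec x$ and $W-\sigma<e(y)\le W$. Its interval then lies in $(W-2\sigma,W]$. So the crossing items have total size at most $2\sigma$, and $s(H\setminus H')\le3\sigma$.

By (B2), the migration within $H\cap H'$ is at most $9\sigma$. By Lemma 8, the migration within $R\cap R'$ is at most $9\sigma/\delta$. The total is at most $(9/\delta+11)\sigma$.

**Migration when $x$ is large.** Let $M\le\beta\sigma$ be the migration of $\mathcal A$, and put $Z=2M+\sigma$. Note that $Z>\delta$. By the Lipschitz property,
$$|W-W'|\le\|c-c'\|_1\le\|t-t'\|_1\le Z.$$
At most $M/\delta$ large items move, so the number of changed weights is $k\le2M/\delta+1\le Z/\delta$.

The values $e(y)$ do not change, and a crossing item has $e(y)$ between $W$ and $W'$. The crossing items therefore have total size at most $Z+\delta\le2Z$. By (B2), the migration within $H\cap H'$ is at most $Z+2Z+6Z=9Z$. Only operation (b) is applied to $R$, so no item of $R\cap R'$ moves. The total migration is at most
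$$M+2Z+9Z=23M+11\sigma\le(23\beta+11)\sigma.\qquad∎$$

## 6. Proof of Theorem 1

Choose $L=\max\{14,\lceil\log(38/\varepsilon)\rceil\}$. Then $38\delta\le\varepsilon$, $1/\delta=O(1/\varepsilon)$ and $L=O(\log(1/\varepsilon))$.

Apply Theorem 10 to the algorithm of Proposition 7, which has
$$\alpha=16\delta,\qquad\beta=(2r+3)/\delta,\qquad a=O(rL^2\delta^{-1/r}).$$
The resulting algorithm has migration factor at most $23(2r+3)/\delta+11=O(r/\varepsilon)$. It uses at most
$$(1+38\delta)\mathrm{OPT}(I)+2a+8\le(1+\varepsilon)\mathrm{OPT}(I)+O\bigl(r\,\varepsilon^{-1/r}\log^2(1/\varepsilon)\bigr)$$
bins. All implied constants are absolute.

An update requires at most one run of the Karmarkar–Karp algorithm, at most one computation of a plan, and polynomially many operations from Section 5. All of these are deterministic and take polynomial time. ∎

**Remark.** The migration factor $O(1/\varepsilon)$ is optimal up to a constant factor. We do not claim that the additive term is optimal. In particular, we leave open whether migration $O(1/\varepsilon)$ and an additive term polylogarithmic in $1/\varepsilon$ can be achieved simultaneously.

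## References

- **[BF]** J. Beck and T. Fiala. "Integer-making" theorems. *Discrete Applied Mathematics* 3 (1981), 1–8.
- **[BJK]** S. Berndt, K. Jansen and K.-M. Klein. Fully dynamic bin packing revisited. *Mathematical Programming* 179 (2020), 109–155. Theorem numbering follows arXiv:1411.0960.
- **[BY]** M. L. Balinski and H. P. Young. *Fair Representation*. Yale University Press, 1982.
- **[EL]** L. Epstein and A. Levin. A robust APTAS for the classical bin packing problem. *Mathematical Programming* 119 (2009), 33–49.
- **[EPR]** F. Eisenbrand, D. Pálvölgyi and T. Rothvoß. Bin packing via discrepancy of permutations. *SODA 2011*.
- **[F+]** B. Feldkord, M. Feldotto, A. Gupta, G. Guruganesh, A. Kumar, S. Riechers and D. Wajc. Fully-dynamic bin packing with little repacking. *ICALP 2018*, 51:1–51:24. See also A. Gupta, G. Guruganesh, A. Kumar and D. Wajc, arXiv:1711.02078.
- **[JK]** K. Jansen and K.-M. Klein. A robust AFPTAS for online bin packing with polynomial migration. *ICALP 2013*, 589–600. arXiv:1302.4213.
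- **[KK]** N. Karmarkar and R. M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. *FOCS 1982*, 312–320.
- **[KKMN]** J. Kam, S. Kamali, A. Miller and N. Nishimura. Reconfiguration of multisets with applications to bin packing. arXiv:2405.05535.
- **[SSS]** P. Sanders, N. Sivadasan and M. Skutella. Online scheduling with bounded migration. *Mathematics of Operations Research* 34 (2009), 481–498.
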